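\documentclass[12pt]{amsart}
\usepackage{amssymb,hyperref}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Newton}{\mathrm{Newton}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}

\begin{document}
\pagestyle{plain}
\title{Newton polytopes of equivariant Schubert restrictions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which monomials in the simple roots occur in the restriction of an
equivariant Schubert class to a fixed point. They are the lattice points of a
generalized permutahedron with explicit inequalities, and this holds in every
Coxeter group. We deduce a deterministic polynomial-time test in all finite and
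Kac--Moody types, which answers a question of Robichaux, Yadav and Yong for these
polynomials. We also give inequalities and a polynomial-time test for double
Schubert polynomials.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
Let $G$ be a complex semisimple group with opposite Borel subgroups $B_{+},B_{-}$
and maximal torus $T=B_{+}\cap B_{-}$. Let $\alpha_1,\ldots,\alpha_r$ be the simple
roots and $s_1,\ldots,s_r$ the simple reflections of the Weyl group $W$. Write
$\ell$ for length and $\leq$ for Bruhat order. The Schubert varieties
$\overline{B_{-}wB_{+}/B_{+}}$ define a basis $\{\xi_w\}_{w\in W}$ of the
equivariant cohomology ring $H_T^*(G/B_{+})$ over $H_T^*(\mathrm{pt})$. The class
$\xi_w$ is determined by its \emph{restrictions}
\[\xi_w|_v\in \ZZ_{\geq 0}[\alpha_1,\ldots,\alpha_r]\]
to the fixed points $v\in W$. Restrictions are also structure constants: if
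$\xi_u\xi_v=\sum_w C_{u,v}^w\xi_w$, then $C_{w,v}^v=\xi_w|_v$.

Fix a reduced word $Q=(i_1,\ldots,i_N)$ for $v$, and define positive roots
\[\beta_j=s_{i_1}\cdots s_{i_{j-1}}(\alpha_{i_j})\qquad (1\leq j\leq N).\]
Let ${\sf Sub}(Q,w)$ be the set of $J\subseteq [N]$ such that the letters of $Q$
in positions $J$ form a reduced word for $w$. The formula of
H.~Andersen--J.~Jantzen--W.~Soergel \cite{AJS} and S.~Billey \cite{Billey} is
\begin{equation}\label{eqn:billey}
\xi_w|_v=\sum_{J\in {\sf Sub}(Q,w)}\ \prod_{j\in J}\beta_j .
\end{equation}
We take (\ref{eqn:billey}) as the definition of $\xi_w|_v$ when $W$ is an arbitrary
Coxeter group of rank $r$; our conventions for roots are in Section~\ref{sec:3}.

By (\ref{eqn:billey}), $\xi_w|_v\neq 0$ exactly when $w\leq v$. It is harder to say
which monomials $\alpha^d=\alpha_1^{d_1}\cdots\alpha_r^{d_r}$ occur.
C.~Robichaux, H.~Yadav and A.~Yong \cite{RYY} asked about the Newton polytopes of
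the polynomials of equivariant Schubert calculus, and about the complexity of
deciding whether their coefficients vanish. For restrictions, the problem is:
\begin{center}
Can one decide in polynomial time whether $[\alpha^d]\,\xi_w|_v\neq 0$?
\end{center}

For one subword $J$ this is a bipartite matching problem. However, there may be
exponentially many subwords, so (\ref{eqn:billey}) only places the problem in
${\sf NP}$. The corresponding problem for ordinary Schubert polynomials in type $A$
was solved by A.~Adve, C.~Robichaux and A.~Yong \cite{ARY}, building on
\cite{MTY,FMS}.

\subsection{Nonvanishing criterion}
We solve the problem in all types at once. Let $B_j\subseteq[r]$ be the set of $i$
such that $\alpha_i$ has nonzero coefficient in $\beta_j$. Given $K\subseteq [r]$,
compute an integer $\theta_{w,v}(K)$ as follows.
\begin{itemize}
\item[(a)] Delete from $Q$ each position $j$ with $B_j\subseteq K$.
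\item[(b)] Start with $u=w$ and read the remaining letters from right to left. On
reading $i$, replace $u$ by $us_i$ if $\ell(us_i)<\ell(u)$.
\item[(c)] Let $\theta_{w,v}(K)$ be the length of the final $u$.
\end{itemize}
For $d\in\RR^r$ put $d(K)=\sum_{i\in K}d_i$.

\begin{theorem}\label{thm:main}
Let $W$ be a Coxeter group of rank $r$, let $w,v\in W$, and let
$d\in\ZZ_{\geq 0}^r$. Then $[\alpha^d]\,\xi_w|_v\neq 0$ if and only if
\begin{equation}\label{eqn:ineq}
d([r])=\ell(w)\quad\text{and}\quad d(K)\geq\theta_{w,v}(K)
\text{ \ for all $K\subseteq [r]$.}
\end{equation}
Given a generalized Cartan matrix, reduced words for elements $w,v$ of its Weyl
group, and $d$, this condition can be decided in deterministic polynomial time. In
finite type the running time is $O({\sf poly}(r))$.
\end{theorem}

\begin{example}\label{exa:first}
In type $A_3$, let $Q=(1,2,1,3,2,1)$ and $w=s_2s_1$. The roots $\beta_j$ are
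\[\alpha_1,\quad \alpha_1+\alpha_2,\quad \alpha_2,\quad
\alpha_1+\alpha_2+\alpha_3,\quad \alpha_2+\alpha_3,\quad \alpha_3 .\]
For $K=\{2,3\}$, step (a) leaves the word $(1,2,3)$. In step (b) the letters $3$
and $2$ do nothing, and the letter $1$ changes $u$ to $s_2$. So
$\theta_{w,v}(\{2,3\})=1$. Every other proper subset has $\theta_{w,v}(K)=0$. Hence
all quadratic monomials except $\alpha_1^2$ should occur. Indeed,
\begin{align*}
\xi_w|_v&=(\alpha_1+\alpha_2)\alpha_2+(\alpha_1+\alpha_2)\alpha_3
+(\alpha_2+\alpha_3)\alpha_3\\
&=\alpha_1\alpha_2+\alpha_1\alpha_3+\alpha_2^2+2\alpha_2\alpha_3+\alpha_3^2 .
\end{align*}
No single subword accounts for all five monomials.\qed
\end{example}

The proof removes the last letter of $Q$. The subwords that use this letter
contribute all lattice points of the Minkowski sum of a simplex and a smaller
polytope of the same kind. A solution of (\ref{eqn:ineq}) outside that sum
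satisfies one of the inequalities with equality. Supermodularity then shows that it
comes from a subword avoiding the last letter.

\subsection{Organization}
Section~\ref{sec:2} collects the polyhedral results we need. In
Section~\ref{sec:3} we express $\theta_{w,v}$ through parabolic cosets and obtain a
recursion for it. Section~\ref{sec:4} proves Theorem~\ref{thm:main} and treats
vertices, products and certificates. Section~\ref{sec:5} proves
Theorem~\ref{thm:double}, the analogue for double Schubert polynomials.
Section~\ref{sec:6} compares both theorems with earlier work.

\section{Supermodular functions and Minkowski sums}\label{sec:2}

For a polynomial $f$, let $\supp(f)$ be its set of exponent vectors and
$\Newton(f)$ their convex hull. Following \cite{MTY}, $f$ has \emph{saturated
Newton polytope} (SNP) if $\supp(f)$ contains all lattice points of $\Newton(f)$.

We call $z:2^{[r]}\to\ZZ$ \emph{supermodular} if $z(\emptyset)=0$ and
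\[z(K)+z(L)\leq z(K\cap L)+z(K\cup L)\text{ \ for all $K,L\subseteq[r]$.}\]
The \emph{integral generalized permutahedra} are the polytopes
\[P(z)=\{d\in\RR^r: d([r])=z([r]),\ d(K)\geq z(K)\text{ for all }K\subseteq[r]\}\]
with $z$ supermodular. The next two results are classical facts of polymatroid
theory. They are usually stated for the submodular function
$K\mapsto z([r])-z([r]\setminus K)$.

\begin{proposition}[{\cite[Chapter~44]{Schrijver}}]\label{prop:greedy}
Let $z$ be supermodular. The vertices of $P(z)$ are the points $d$ with
$d(K_j)=z(K_j)$ for all $j$, as $K_0\subset K_1\subset\cdots\subset K_r$ ranges
over the maximal chains of subsets of $[r]$. In particular, $z(K)$ is the minimum
of $d(K)$ over the lattice points of $P(z)$.
\end{proposition}

\begin{theorem}[{\cite[Corollary~46.2c]{Schrijver}; see also
\cite[Section~2]{SY}}]\label{thm:idp}
If $z$ and $z'$ are supermodular, then $P(z+z')=P(z)+P(z')$. Moreover, each lattice
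point of $P(z+z')$ is the sum of a lattice point of $P(z)$ and a lattice point of
$P(z')$.
\end{theorem}

For nonempty $B\subseteq[r]$, define
\[\delta_B(K)=\begin{cases}1&\text{if $B\subseteq K$,}\\
0&\text{otherwise.}\end{cases}\]
This function is supermodular. The polytope $P(\delta_B)$ is a simplex whose
lattice points are the unit vectors $e_i$ with $i\in B$.

\begin{proposition}\label{prop:member}
Given an evaluation oracle for a supermodular function $z$, and $d\in\ZZ^r$, one
can decide whether $d\in P(z)$ in deterministic polynomial time. If
$d\notin P(z)$, the algorithm finds a violated constraint.
\end{proposition}
\begin{proof}
Check that $d([r])=z([r])$. Then minimize the submodular function
$K\mapsto d(K)-z(K)$ by the strongly polynomial algorithm of \cite{IFF} or
\cite{Schrijver:sfm}, and check that the minimum is nonnegative.
\end{proof}

\section{Parabolic cosets, and a recursion}\label{sec:3}

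Our reference for Coxeter groups is \cite{BB}. The group $W$ acts on
$V=\bigoplus_i\RR\alpha_i$ by
\[s_i(\alpha_j)=\alpha_j-a_{ij}\alpha_i .\]
Here $(a_{ij})$ is either a generalized Cartan matrix with Weyl group $W$, or the
matrix $(-2\cos(\pi/m_{ij}))$, where $m_{ij}$ is the order of $s_is_j$. In both
cases, $u(\alpha_i)$ has nonnegative coordinates if $us_i>u$, and nonpositive
coordinates if $us_i<u$; see \cite[Chapter~4]{BB} and \cite[Chapter~3]{Kac}. For
$s=s_i$ we write $\alpha_s=\alpha_i$.

For a simple reflection $s$, let $w/s$ be the shorter of $w$ and $ws$. The
operators $w\mapsto w/s$ satisfy the braid relations, since both sides of a braid
relation send $w$ to the shortest element of its dihedral coset. So for $p\in W$
with reduced expression $p=t_1\cdots t_k$, the element
\[w/p:=(\cdots((w/t_k)/t_{k-1})\cdots)/t_1\]
is well defined. This is the usual $0$-Hecke action, and the next lemma is
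standard.

\begin{lemma}\label{lem:cancel}
Suppose $\ell(qp)=\ell(q)+\ell(p)$. Then:
\begin{enumerate}
\item[(i)] $w/(qp)=(w/p)/q$;
\item[(ii)] $w\leq qp$ if and only if $w/p\leq q$;
\item[(iii)] $u\leq w$ implies $u/p\leq w/p$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (i) follows by concatenating reduced words. For (ii) and (iii) it suffices to
treat $p=s$. If $w\leq qs$, then $w/s\leq qs$. Since $s$ is an ascent of $w/s$ and
a descent of $qs$, the lifting property \cite[Proposition~2.2.7]{BB} gives
$w/s\leq q$. The converse follows from the subword property. For (iii), apply (ii)
to $u\leq w\leq (w/s)s$.
\end{proof}

For $K\subseteq[r]$, let $W_K=\langle s_i:i\in K\rangle$ and
$V_K=\mathrm{span}\{\alpha_i:i\in K\}$. The group $W_K$ preserves $V_K$ and acts
trivially on $V/V_K$. Let ${}^Kv$ be the shortest element of $W_Kv$, and write
\[v=v_K\cdot{}^Kv,\qquad v_K\in W_K.\]
Recall that $\ell(y\cdot{}^Kv)=\ell(y)+\ell({}^Kv)$ for all $y\in W_K$. Also,
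$p={}^Kp$ if and only if $s_ip>p$ for all $i\in K$.

For the rest of this section, suppose that
\begin{equation}\label{eqn:setup}
v=v's>v'\text{ with $s$ simple},\qquad \beta=v'(\alpha_s),
\end{equation}
and let $B\subseteq [r]$ index the nonzero coordinates of $\beta$. The dichotomy
below is due to V.~Deodhar \cite{Deodhar}.

\begin{lemma}\label{lem:coset}
Let $K\subseteq[r]$ and $p={}^Kv'$. Then $ps>p$, and the following hold.
\begin{enumerate}
\item[(i)] If $B\not\subseteq K$, then ${}^Kv=ps$.
\item[(ii)] If $B\subseteq K$, then ${}^Kv=p$. Moreover, $ps=tp$ for a simple
reflection $t\in W_K$, and $v_K=v'_Kt>v'_K$.
\end{enumerate}
\end{lemma}
\begin{proof}
The element $v=v'_K\,ps$ has length $\ell(v'_K)+\ell(p)+1$, so $ps>p$. Thus
$\gamma=p(\alpha_s)$ has nonnegative coordinates. Since $\beta=v'_K(\gamma)$, we
have $B\subseteq K$ if and only if $\gamma\in V_K$.

Suppose $ps$ is shortest in its coset, so that ${}^Kv=ps$. Then
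$(ps)^{-1}(\alpha_i)$ has nonnegative coordinates for all $i\in K$. As
$(ps)^{-1}(\gamma)=-\alpha_s$, we conclude that $\gamma\notin V_K$.

Otherwise $tps<ps$ for some simple $t\in W_K$. Since $tp>p$, the exchange property
forces $tps=p$. Then $t(\gamma)=-\gamma$, so $\gamma\in V_K$. Also $v=(v'_Kt)p$,
which gives ${}^Kv=p$ and $v_K=v'_Kt$. Comparing lengths gives $v_K>v'_K$.
\end{proof}

By Lemma~\ref{lem:coset} and induction, the word left by step (a) of the
introduction is a reduced word for ${}^Kv$. Hence, for all $w,v\in W$,
\begin{equation}\label{eqn:theta}
\theta_{w,v}(K)=\ell(w/{}^Kv).
\end{equation}
In particular $\theta_{w,v}$ does not depend on $Q$, and
$\theta_{w,v}([r])=\ell(w)$. Lemma~\ref{lem:cancel}(ii) with $q=\mathrm{id}$ gives
\begin{equation}\label{eqn:empty}
\theta_{w,v}(\emptyset)=0\iff w\leq v .
\end{equation}
If $K\subseteq L$, then ${}^Kv={}^K(v_L)\cdot{}^Lv$, and the lengths add. So
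Lemma~\ref{lem:cancel}(i) gives
\begin{equation}\label{eqn:trans}
\theta_{w,v}(K)=\theta_{x,v_L}(K)\quad\text{for $K\subseteq L$, where }x=w/{}^Lv .
\end{equation}

Part (iii) of the next lemma is the main point.

\begin{lemma}\label{lem:key}
Assume \textup{(\ref{eqn:setup})}.
\begin{enumerate}
\item[(i)] If $ws>w$, then $\theta_{w,v}=\theta_{w,v'}$.
\item[(ii)] If $ws<w$, then for every $K$ we have
$\theta_{w,v}(K)\leq\theta_{w,v'}(K)$ and
\[\theta_{ws,v'}(K)+\delta_B(K)-\theta_{w,v}(K)\in\{0,1\}.\]
Call $K$ \emph{exceptional} if this difference is $1$.
\item[(iii)] Suppose $ws<w\leq v$ and $L$ is exceptional. Then $w\leq v'$, and
\[\theta_{w,v'}(K)=\theta_{w,v}(K)\quad
\text{whenever $K\subseteq L$ or $K\supseteq L$.}\]
\end{enumerate}
\end{lemma}
\begin{proof}
Fix $K$ and let $p={}^Kv'$. If $B\not\subseteq K$, then
$w/{}^Kv=w/(ps)=(w/s)/p$. Thus
\begin{equation}\label{eqn:caseone}
\theta_{w,v}(K)=\theta_{w/s,\,v'}(K)\leq\theta_{w,v'}(K),
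\end{equation}
where the inequality is Lemma~\ref{lem:cancel}(iii).

If $B\subseteq K$, take $t$ as in Lemma~\ref{lem:coset}(ii) and put $x=w/p$. Then
\[(w/s)/p=w/(ps)=w/(tp)=x/t,\]
and therefore
\begin{equation}\label{eqn:casetwo}
\theta_{w,v}(K)=\theta_{w,v'}(K)=\ell(x),\qquad
\theta_{w/s,\,v'}(K)=\ell(x/t).
\end{equation}
Parts (i) and (ii) follow from (\ref{eqn:caseone}) and (\ref{eqn:casetwo}). They
also show that $K$ is exceptional exactly when $B\subseteq K$ and $xt>x$.

For (iii), define $p$, $t$ and $x$ using $L$, so that $B\subseteq L$ and $x/t=x$.
Three applications of Lemma~\ref{lem:cancel}(ii) give
\[w\leq v_Lp\ \Longrightarrow\ x\leq v_L=v'_Lt\ \Longrightarrow\ x\leq v'_L
\ \Longrightarrow\ w\leq v'_Lp=v'.\]
If $K\supseteq L$, then $B\subseteq K$ and (\ref{eqn:casetwo}) applies. If
$K\subseteq L$, then
\[\theta_{w,v}(K)=\theta_{x,v_L}(K)=\theta_{x,v'_L}(K)=\theta_{w,v'}(K).\]
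The outer equalities are (\ref{eqn:trans}), since ${}^Lv={}^Lv'=p$. The middle one
is part (i), applied to $v_L=v'_Lt>v'_L$ and $xt>x$.
\end{proof}

\section{Restrictions and generalized permutahedra}\label{sec:4}

When $N\geq1$, let $Q'$ be $Q$ without its last letter, and set $s=s_{i_N}$ and
$v'=vs$. This is the situation of (\ref{eqn:setup}), with $\beta=\beta_N$ and
$B=B_N$. Sorting subwords by whether they use position $N$ gives
\begin{equation}\label{eqn:rec}
\xi_w|_v=\begin{cases}
\xi_w|_{v'}&\text{if $ws>w$,}\\
\xi_w|_{v'}+\beta\,\xi_{ws}|_{v'}&\text{if $ws<w$.}
\end{cases}
\end{equation}
This is the splitting that A.~Knutson and E.~Miller use for subword complexes
\cite{KM:subword}. No cancellation occurs in (\ref{eqn:rec}). Note also that
$w\leq v$ implies $w/s\leq v'$, by Lemma~\ref{lem:cancel}(ii).

\subsection{Optimal subwords}
For $J\subseteq[N]$ let
\[c_J=\sum_{j\in J}\delta_{B_j}.\]
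Thus $c_J(K)$ counts the $j\in J$ with $\beta_j\in V_K$. The function $c_J$ is
supermodular.

\begin{proposition}\label{prop:chain}
Let $w\leq v$.
\begin{enumerate}
\item[(i)] For all $J\in{\sf Sub}(Q,w)$ and $K\subseteq[r]$, we have
$c_J(K)\geq\theta_{w,v}(K)$.
\item[(ii)] For each chain $\mathcal C$ of subsets of $[r]$, there is a
$J\in{\sf Sub}(Q,w)$ such that $c_J(K)=\theta_{w,v}(K)$ for all $K\in\mathcal C$.
\end{enumerate}
\end{proposition}
\begin{proof}
We induct on $N$, the case $N=0$ being trivial. If $ws>w$, then
${\sf Sub}(Q,w)={\sf Sub}(Q',w)$, and Lemma~\ref{lem:key}(i) reduces both parts to
$Q'$. So assume $ws<w$.

For (i), induction gives $c_J\geq\theta_{w,v'}$ if $N\notin J$, and
$c_J\geq\theta_{ws,v'}+\delta_B$ if $N\in J$. Both bounds are at least
$\theta_{w,v}$ by Lemma~\ref{lem:key}(ii).

For (ii), suppose first that no member of $\mathcal C$ is exceptional. Then
$\theta_{w,v}=\theta_{ws,v'}+\delta_B$ on $\mathcal C$. Choose
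$J'\in{\sf Sub}(Q',ws)$ by induction and take $J=J'\cup\{N\}$. If some member of
$\mathcal C$ is exceptional, then Lemma~\ref{lem:key}(iii) shows that $w\leq v'$
and that $\theta_{w,v}=\theta_{w,v'}$ on $\mathcal C$. Now choose
$J\in{\sf Sub}(Q',w)$ by induction.
\end{proof}

\begin{corollary}\label{cor:super}
If $w\leq v$, then $\theta_{w,v}$ is supermodular.
\end{corollary}
\begin{proof}
Write $\theta=\theta_{w,v}$. We have $\theta(\emptyset)=0$ by (\ref{eqn:empty}).
Given $K$ and $L$, take $J$ from Proposition~\ref{prop:chain}(ii) for the chain
$K\cap L\subseteq K\cup L$. Then
\begin{align*}
\theta(K)+\theta(L)&\leq c_J(K)+c_J(L)\\
&\leq c_J(K\cap L)+c_J(K\cup L)=\theta(K\cap L)+\theta(K\cup L).\qedhere
\end{align*}
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
If $w\not\leq v$, then $\xi_w|_v=0$, and (\ref{eqn:ineq}) fails at $K=\emptyset$ by
(\ref{eqn:empty}). So assume $w\leq v$. We must show that
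\begin{equation}\label{eqn:goal}
\supp(\xi_w|_v)=P(\theta_{w,v})\cap\ZZ^r .
\end{equation}

If $\alpha^d$ occurs in $\prod_{j\in J}\beta_j$ for some $J\in{\sf Sub}(Q,w)$, then
$d([r])=\ell(w)$ and $d(K)\geq c_J(K)$ for all $K$. So
Proposition~\ref{prop:chain}(i) gives the inclusion ``$\subseteq$''.

For the other inclusion we induct on $N$. The case $N=0$ is trivial. The case
$ws>w$ follows from (\ref{eqn:rec}) and Lemma~\ref{lem:key}(i). Assume $ws<w$, and
let $d$ be a lattice point of $P(\theta_{w,v})$.

\smallskip
\noindent\emph{Case 1: $d\in P(\theta_{ws,v'}+\delta_B)$.}
Since $ws\leq v'$, the function $\theta_{ws,v'}$ is supermodular. By
Theorem~\ref{thm:idp}, $d=d'+e_i$ with $i\in B$ and
$d'\in P(\theta_{ws,v'})\cap\ZZ^r$. By induction $\alpha^{d'}$ occurs in
$\xi_{ws}|_{v'}$. Hence $\alpha^d$ occurs in $\beta\,\xi_{ws}|_{v'}$, and so in
$\xi_w|_v$.

\smallskip
\noindent\emph{Case 2: $d\notin P(\theta_{ws,v'}+\delta_B)$.}
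The coordinate sum of $d$ is $\ell(w)=\ell(ws)+1$, so some inequality fails. That
is, for some $L$,
\[\theta_{w,v}(L)\leq d(L)<\theta_{ws,v'}(L)+\delta_B(L).\]
These are integers. By Lemma~\ref{lem:key}(ii), $L$ is exceptional and
$d(L)=\theta_{w,v}(L)$. By Lemma~\ref{lem:key}(iii), $w\leq v'$, so
$\theta_{w,v'}$ is supermodular. For any $K\subseteq[r]$,
\begin{align*}
d(K)&=d(K\cap L)+d(K\cup L)-d(L)\\
&\geq\theta_{w,v}(K\cap L)+\theta_{w,v}(K\cup L)-\theta_{w,v}(L)\\
&=\theta_{w,v'}(K\cap L)+\theta_{w,v'}(K\cup L)-\theta_{w,v'}(L)
&&\text{by Lemma~\ref{lem:key}(iii)}\\
&\geq\theta_{w,v'}(K)&&\text{by Corollary~\ref{cor:super}.}
\end{align*}
Thus $d\in P(\theta_{w,v'})$. By induction $\alpha^d$ occurs in $\xi_w|_{v'}$, and
so in $\xi_w|_v$. This proves (\ref{eqn:goal}).

\smallskip
It remains to give the algorithm. Let $(a_{ij})$ be a generalized Cartan matrix and
$a=\max|a_{ij}|$. Store each $u\in W$ as its integer matrix on $V$. A simple
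reflection multiplies the $1$-norm of a vector by at most $1+a$, so the entries
have $O(1+\ell(u)\log(1+a))$ bits. Whether $us_i<u$ is read from the sign of
$u(\alpha_i)$. Every element that arises in computing the roots $\beta_j$, or in
step (b), has length at most $\max(\ell(v),\ell(w))$. So each value
$\theta_{w,v}(K)$ is computable in polynomial time.

If $\theta_{w,v}(\emptyset)>0$, the coefficient is zero. Otherwise $\theta_{w,v}$
is supermodular, and Proposition~\ref{prop:member} decides whether
$d\in P(\theta_{w,v})$. In finite type, $a\leq3$ and all lengths are $O(r^2)$,
which gives the last assertion.\qed

\subsection{Vertices and products}
Combining (\ref{eqn:goal}) with Proposition~\ref{prop:greedy} gives the vertices.

\begin{corollary}\label{cor:vertices}
Let $w\leq v$. Then $\xi_w|_v$ has SNP and $\Newton(\xi_w|_v)=P(\theta_{w,v})$. The
vertices are the points $d^{\pi}$, for $\pi\in S_r$, given by
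\[d^{\pi}_{\pi(j)}=\ell(w/{}^{K_j}v)-\ell(w/{}^{K_{j-1}}v),\qquad
K_j=\{\pi(1),\ldots,\pi(j)\}.\]
\end{corollary}

The next argument is the one A.~St.~Dizier and A.~Yong \cite{SY} use for products
of Schubert polynomials.

\begin{corollary}
Let $w^{(j)}\leq v^{(j)}$ for $1\leq j\leq k$. Then
\[\supp\Big(\prod_{j=1}^k\xi_{w^{(j)}}|_{v^{(j)}}\Big)
=P\Big(\sum_{j=1}^k\theta_{w^{(j)},v^{(j)}}\Big)\cap\ZZ^r .\]
For a generalized Cartan matrix, membership can be decided in deterministic
polynomial time, with $k$ part of the input.
\end{corollary}
\begin{proof}
The factors have nonnegative coefficients, so their supports add. Apply
(\ref{eqn:goal}), Theorem~\ref{thm:idp} and Proposition~\ref{prop:member}.
\end{proof}

\subsection{Certificates}
Suppose $d([r])=\ell(w)$. If the coefficient vanishes, the algorithm returns a set
$K$ violating (\ref{eqn:ineq}). Once the roots $\beta_j$ are known, this is checked
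by one pass through $Q$.

If the coefficient is nonzero, one can find a term of (\ref{eqn:billey}) that
produces it. When $ws<w$, use Theorem~\ref{thm:main} to look for $i\in B$ such that
$\alpha^{d-e_i}$ occurs in $\xi_{ws}|_{v'}$. If there is one, keep position $N$,
record $i$, and continue with $(ws,v',d-e_i)$. In all other cases continue with
$(w,v',d)$, as (\ref{eqn:rec}) permits. This takes at most $rN$ tests.

\section{Double Schubert polynomials}\label{sec:5}

\subsection{The inequalities}
Now let $W=S_n$. The double Schubert polynomial $\mathfrak S_w(x;y)$ represents
$\xi_w$; see \cite{Manivel}. It has the same support as
\begin{equation}\label{eqn:pipe}
F_w:=\mathfrak S_w(x;-y)=\sum_{\mathcal P}\ \prod_{(i,j)\in\mathcal P}(x_i+y_j).
\end{equation}
The sum is over the \emph{reduced pipe dreams} of $w$ \cite{FK,KM:grobner}. These
are the sets $\mathcal P\subseteq\{(i,j):i+j\leq n\}$ whose letters $i+j-1$ form a
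reduced word for $w$, when the rows are read from top to bottom and each row from
right to left. We use two more standard facts:
\begin{itemize}
\item[(I)] If $ws_i>w$, then $F_w$ is symmetric in $x_i$ and $x_{i+1}$. If
$ws_i<w$, then $(x_i-x_{i+1})F_{ws_i}=F_w-s_iF_w$, where $s_i$ exchanges $x_i$ and
$x_{i+1}$.
\item[(II)] $F_w(x;y)=F_{w^{-1}}(y;x)$.
\end{itemize}

Let $R=\{r_1<\cdots<r_a\}\subseteq[n]$. To \emph{sort $u$ along $R$}, take
$k=1,\ldots,a$ in turn, and replace $u$ by $u/s_i$ for $i=r_k-1,r_k-2,\ldots,k$.
Given $R,C\subseteq[n]$, sort $w$ along $R$, invert, sort along $C$, and invert
again. Call the result $w^{R,C}$. Define
\[\eta_w(R,C)=\#\Big(D(w^{R,C})\cap\big([\#R]\times[\#C]\big)\Big),\]
where $D(u)=\{(i,j):u(i)>j,\ u^{-1}(j)>i\}$ is the Rothe diagram.

\begin{theorem}\label{thm:double}
Let $w\in S_n$ and $d,e\in\ZZ_{\geq0}^n$. Then $[x^dy^e]\,\mathfrak S_w(x;y)\neq0$
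if and only if
\[d([n])+e([n])=\ell(w)\quad\text{and}\quad d(R)+e(C)\geq\eta_w(R,C)
\text{ \ for all $R,C\subseteq[n]$.}\]
This condition can be decided in deterministic $O({\sf poly}(n))$ time.
\end{theorem}

\begin{example}
Let $w=321$, so $F_w=(x_1+y_1)(x_1+y_2)(x_2+y_1)$. For $R=\{2\}$ and $C=\{1\}$ we
get $w^{R,C}=231$, whose diagram contains $(1,1)$. This gives $d_2+e_1\geq1$, which
excludes $x_1^2y_2$. For $R=C=\{2\}$ we get $w^{R,C}=132$ and $\eta_w(R,C)=0$.\qed
\end{example}

Here saturation is already known, by work of F.~Castillo, Y.~Cid-Ruiz,
F.~Mohammadi and J.~Monta\~no.

\begin{theorem}[\cite{CCMM}]\label{thm:ccmm}
The support of $\mathfrak S_w(x;y)$ is the set of lattice points of an integral
generalized permutahedron in $\RR^{2n}$.
\end{theorem}

Our task is to compute its supermodular function.

\subsection{Orders of vanishing}
For a polynomial $f\neq0$, let $\ord_{R,C}(f)$ be the minimum of $d(R)+e(C)$ over
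the monomials $x^dy^e$ of $f$. This is additive on products. By (\ref{eqn:pipe}),
\[\ord_{R,C}(F_w)=\min_{\mathcal P}\ \#\big(\mathcal P\cap(R\times C)\big).\]
If $u\leq w$, each reduced pipe dream of $w$ contains one of $u$, by the subword
property. Hence
\begin{equation}\label{eqn:mono}
u\leq w\ \Longrightarrow\ \ord_{R,C}(F_u)\leq\ord_{R,C}(F_w).
\end{equation}

\begin{lemma}\label{lem:slide}
If $1\leq i<n$ and $i\notin R$, then
$\ord_{R,C}(F_w)=\ord_{s_i(R),C}(F_{w/s_i})$.
\end{lemma}
\begin{proof}
Write $\ord=\ord_{R,C}$, $f=F_w$ and $g=F_{w/s_i}$. Since $g$ is symmetric in $x_i$
and $x_{i+1}$, it suffices to show $\ord(f)=\ord(g)$. We may assume $ws_i<w$. By
(\ref{eqn:mono}) we only need $\ord(f)\leq\ord(g)$.

If $i+1\notin R$, then $\ord(s_if)=\ord(f)$, and (I) gives
\[\ord(g)=\ord(f-s_if)\geq\ord(f).\]
If $i+1\in R$, rewrite (I) as
\[f+x_{i+1}g=s_if+x_ig .\]
All four terms have nonnegative coefficients. Therefore
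\[\min\{\ord(f),\ord(g)+1\}=\min\{\ord(s_if),\ord(g)\}\leq\ord(g),\]
which forces $\ord(f)\leq\ord(g)$.
\end{proof}

\begin{lemma}\label{lem:corner}
For $0\leq a,b\leq n$, we have
$\ord_{[a],[b]}(F_u)=\#\big(D(u)\cap([a]\times[b])\big)$.
\end{lemma}
\begin{proof}
Suppose $us_i<u$ for some $i>a$. Replacing $u$ by $us_i$ preserves the left side by
Lemma~\ref{lem:slide}. It preserves the right side, because the first $a$ rows of
$D(u)$ depend only on $u(1),\ldots,u(a)$. By (II), the same holds for replacing $u$
by $s_ju<u$ with $j>b$.

So by induction on $\ell(u)$ we may assume that $u$ has no descent after $a$, and
that $u^{-1}$ has no descent after $b$. Then $D(u)\subseteq[a]\times[b]$, and the
right side is $\ell(u)$. By (I), $F_u$ is symmetric in $x_{a+1},\ldots,x_n$. It
does not involve $x_n$, so it involves none of these variables. Likewise it
involves none of $y_{b+1},\ldots,y_n$. Hence the left side is $\ell(u)$ too.
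\end{proof}

\subsection{Proof of Theorem~\ref{thm:double}}
When we sort along $R$, the reflections $s_{r_k-1},\ldots,s_k$ move the element
$r_k$ of $R$ down to $k$, one step at a time. At each step the index $i$ lies
outside the current set, so Lemma~\ref{lem:slide} applies. By (II) the same holds
for $C$. With Lemma~\ref{lem:corner} we obtain
\[\ord_{R,C}(F_w)=\ord_{[\#R],[\#C]}(F_{w^{R,C}})=\eta_w(R,C).\]

Identify the pairs $(R,C)$ with the subsets of a set of size $2n$. By
Theorem~\ref{thm:ccmm}, $\supp(F_w)=P(z)\cap\ZZ^{2n}$ for some supermodular $z$.
Proposition~\ref{prop:greedy} gives $z(R,C)=\ord_{R,C}(F_w)$, so $z=\eta_w$. This
proves the criterion. A value of $\eta_w$ takes $O(n^2)$ comparisons and swaps to
compute, so Proposition~\ref{prop:member} gives the algorithm.\qed

\section{Comparisons to earlier work}\label{sec:6}

\subsection{Schubitopes}
C.~Monical, N.~Tokcan and A.~Yong \cite{MTY} proposed inequalities for the Newton
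polytope of the ordinary Schubert polynomial $\mathfrak S_w(x;0)$. A.~Fink,
K.~M\'esz\'aros and A.~St.~Dizier \cite{FMS} proved these inequalities together
with SNP, and \cite{ARY} turned them into a polynomial-time test. That test is the
case $e=0$ of Theorem~\ref{thm:double}. It rests on a Minkowski decomposition
indexed by the columns of $D(w)$. Theorems~\ref{thm:main} and~\ref{thm:double} need
no such decomposition of the whole polytope, because their supermodular functions
are evaluated directly.

\subsection{Multidegrees}
For Weyl groups, $\xi_w|_v$ is the multidegree of a Kazhdan--Lusztig variety. In
that case the SNP assertion of Corollary~\ref{cor:vertices} can also be obtained
from the results on prime ideals in \cite{CCMM,CCC}. Those methods describe a
support through dimensions of coordinate projections, and do not by themselves give
an efficient test. The new points here are the formulas for $\theta_{w,v}$ and
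$\eta_w$, the resulting algorithms, and a proof of saturation that covers Coxeter
groups with no flag variety.

\subsection{Counting}
In the generality of Theorem~\ref{thm:main}, computing the coefficient is
$\#{\sf P}$-hard.

\begin{example}
Take a bipartite graph with parts $X$ and $Y$ of equal size, and regard it as a
simply laced Dynkin diagram. Let $v=\prod_{i\in X}s_i\prod_{j\in Y}s_j$. Then
\[\xi_v|_v=\prod_{i\in X}\alpha_i\ \prod_{j\in Y}
\Big(\alpha_j+\sum_{i\sim j}\alpha_i\Big).\]
The coefficient of $\prod_{i\in X}\alpha_i^2$ is the number of perfect matchings,
which is $\#{\sf P}$-hard to compute \cite{Valiant}.\qed
\end{example}

\subsection{Other structure constants}
Whether the whole polynomial $C_{u,v}^w$ vanishes can be decided in polynomial time
for Grassmannians \cite{ARY:LR}; see \cite{CFXY} for recent work on this kind of
nonvanishing for flag varieties. I.~Pak and C.~Robichaux \cite{PR} give a
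randomized polynomial-time test for the non-equivariant structure constants in
classical types. Theorem~\ref{thm:main} settles the finer question about individual
monomials for the constants $C_{w,v}^v$. We make no claim about that question for
general $C_{u,v}^w$, which contains the Schubert vanishing problem as its degree
zero case.

\end{document}
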